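\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\vE}{{\mathcal E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\numberwithin{equation}{section}

\title[Decay of eigenfunctions, an elementary proof]{Directional decay of
eigenfunctions of elliptic PDE's, an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herbst and Skibsted proved that the directional exponential decay rates
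of an eigenfunction of an elliptic operator $Q(p)+V(x)$ on $\R^d$ obey
a system of algebraic equations. We give a short proof, without
pseudodifferential calculus or positive commutator estimates, by
maximizing a weighted local norm of the eigenfunction. The proof also
covers non-self-adjoint operators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and previous results}\label{sec:intro}

Let $Q$ be a polynomial on $\R^d$, $d\geq2$, of degree $q\geq1$, and
suppose it is elliptic: $|Q(\xi)|\geq c|\xi|^q$ for some $c>0$ and all
large real $\xi$. With $p=-\i\nabla$ and a bounded measurable function
$V$, let $H=Q(p)+V(x)$ act in $L^2=L^2(\R^d)$ on the Sobolev space
$H^q$. Our subject is the exponential decay of solutions $\phi\in H^q$
to $(H-\lambda)\phi=0$.

We adopt the terminology of Herbst and Skibsted \cite{HS2}. The
\emph{global decay rate} of a function $\phi\in L^2$ is
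\begin{equation*}
  \sigma_g=\sup\{\sigma\geq0\,|\,\e^{\sigma|x|}\phi\in L^2\}.
\end{equation*}
Dependence on direction is recorded by the set
\begin{equation*}
  \vE=\{\eta\in\R^d\,|\,\e^{\eta\cdot x}\phi\in L^2\}
\end{equation*}
and by its radial function and support function,
\begin{equation*}
  \sigma_c(\omega)=\sup\{\sigma\,|\,\sigma\omega\in\vE\},\qquad
  \sigma_s(\omega)=\sup\{\eta\cdot\omega\,|\,\eta\in\vE\};\qquad
  \omega\in S^{d-1}.
\end{equation*}
Conditions on $V$ and $\lambda$ which ensure $0<\sigma_g<\infty$ for an
eigenfunction are given in \cite{HS1}. The following is the main
theorem of the sequel, \cite[Theorem 3.4]{HS2}.

\begin{thm}[Herbst and Skibsted]\label{thm:HS}
Let $Q$ and $\lambda$ be real, and let $(H-\lambda)\phi=0$ with
$0<\sigma_g<\infty$. Assume that $V=V_1+V_2$ with bounded terms, that
$V_1$ is smooth and real-valued, and that at infinity
\begin{equation*}
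  \partial^\alpha V_1(x)=o(|x|^{-|\alpha|})\text{ for all }\alpha,
  \qquad V_2(x)=o(|x|^{-1/2}).
\end{equation*}
If $\sigma_c(\omega_0)<\infty$ and $\eta_0=\sigma_c(\omega_0)\omega_0$,
then there are $\xi\in\R^d$, $\beta\in\C$ and $\theta\in S^{d-1}$ such
that $\sigma_s(\theta)=\eta_0\cdot\theta$ and
\begin{subequations}\label{eq:system}
\begin{align}
  Q(\xi+\i\eta_0)&=\lambda,\\
  \nabla Q(\xi+\i\eta_0)&=\beta\theta.
\end{align}
\end{subequations}
Moreover, if $\eta_0$ stays bounded as $(\xi,\theta,\beta,\eta_0)$
ranges over all solutions of \eqref{eq:system} in
$\R^d\times S^{d-1}\times\C\times\R^d$, then $\sigma_c$ is finite
everywhere on $S^{d-1}$.
\end{thm}

The only earlier proof known to us is the one in \cite{HS2}. There
$\vE$ is approximated by the corresponding sets for
$\e^{\langle x\rangle/m}\phi$, and regular boundary points of these
sets are selected by Rademacher's theorem. At such a point a positive
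commutator argument, in the tradition of Froese and Herbst \cite{FH},
is carried out in the Weyl calculus. It depends on the phase-space
estimates of \cite{HS1}, which use the Fefferman--Phong inequality.
Commutator methods also underlie Ito's recent work \cite{It} on
Schr\"odinger operators with complex eigenvalues.

We shall conjugate $H$ only by exponentials of linear functions, as
Combes and Thomas do \cite{CT}. This turns $Q(p)$ into the Fourier
multiplier $Q(p+\i\eta)$. The exponent $\eta$, together with a distant
ball of large radius $L$ on which we cut off, is found by maximizing a
weighted norm of $\phi$ over the center of the ball and over a unit
vector $\omega$. Maximality in the center makes the cut-off function an
approximate eigenfunction of $Q(p+\i\eta)$ with error $O(1/L)$.
Maximality in $\omega$ shows, by the second derivative test, that its
width perpendicular to $\omega$ is $o(L)$. By the uncertainty
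principle, which here is a single integration by parts, these two facts
force $\nabla Q$ to be parallel to $\omega$ in the limit. The only
result on differential equations that we quote is the textbook interior
elliptic estimate, stated in \eqref{eq:interior}.

Several ingredients have precedents. Choosing a linear weight that
depends on the solution, so that the weighted solution concentrates, is
Wolff's idea in unique continuation \cite{Wo}; see \cite{CET} for a
recent application. We do not use his lemma. Maximizing with a
quadratic penalty is standard for viscosity solutions \cite{CIL}, and
Lemma \ref{lem:uncertainty} is an elementary case of the usual argument
with defect measures \cite[Chapter 5]{Zw}. Finally, we approach
$\eta_0$ by small balls inscribed in $\vE$, a variant of the
approximation in \cite{HS2} described above.

Section \ref{sec:weight} contains the maximization, which makes no use
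of the equation. In Section \ref{sec:equations} we state and prove
Theorem \ref{thm:main}, which contains Theorem \ref{thm:HS}.

\section{Choosing the weight, arbitrary $\phi$}\label{sec:weight}

Throughout this section $\phi$ is any element of $L^2$ with
$0<\sigma_g<\infty$. We write $\|\cdot\|$ for the norm of $L^2$ and
$B_r(y)=\{x\in\R^d\,|\,|x-y|<r\}$. We begin with a simple fact, cf.
\cite[Section 2]{HS2}.

\begin{lemma}\label{lem:E}
The set $\vE$ is convex. For $a\in\vE$ the global decay rate of
$\psi=\e^{a\cdot x}\phi$ equals $\dist(a,\R^d\setminus\vE)$. In
particular $0$ is an interior point of $\vE$, and $\vE\neq\R^d$.
\end{lemma}

\begin{proof}
Convexity of $\vE$ follows from that of the exponential function. If
$\e^{s|x|}\psi\in L^2$, then $B_s(a)\subset\vE$. Conversely, let
$B_r(a)\subset\vE$ and $0\leq s<r$. By compactness of $S^{d-1}$ there
are $b_1,\dots,b_k\in B_r(0)$ with $s|x|\leq\max_j b_j\cdot x$ for all
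$x$. Hence $\e^{s|x|}|\psi|\leq\sum_j\e^{(a+b_j)\cdot x}|\phi|\in L^2$.
For the last statement take $a=0$.
\end{proof}

Fix $\chi\in C_c^\infty(B_2(0))$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B_1(0)$, and put $\tilde\chi(x)=\e^{-|x|^2}\chi(x)$.

\begin{proposition}\label{prop:weight}
Let $a\in\vE$, and suppose $\psi=\e^{a\cdot x}\phi$ has global decay
rate $\sigma\in(0,1]$. Then there are arbitrarily large numbers $R$ for
which the following holds with $L=\sqrt R/\sigma$. For some
$y,\eta\in\R^d$, $\omega\in S^{d-1}$ and $c>0$, and with
\begin{equation*}
  w=c\,\e^{\eta\cdot x}\phi,\qquad u=\tilde\chi\big((x-y)/L\big)w,
\end{equation*}
we have
\begin{enumerate}[1)]
\item\label{it:location} $R/6\leq|x|\leq6R$ on $B_{2L}(y)$, and
  $|\eta-a|\leq17\sigma$.
\item\label{it:size} $\|u\|\geq1$ and
  $|u|\leq\e^{a\cdot x+5\sigma|x|}|\phi|$.
\item\label{it:doubling} $\|w\|_{L^2(B_{3L}(y))}\leq C\|u\|$, where $C$
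  depends only on $d$.
\item\label{it:width}
  $\|(v\cdot x)u\|\leq\sqrt{3\sigma}\,L\,|v|\,\|u\|$ for all
  $v\in\R^d$ with $v\perp\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step I} (A maximum problem.) There are points $z$ with $R:=|z|$
arbitrarily large such that
\begin{equation}\label{eq:z}
  \|\psi\|_{L^2(B_1(z))}\geq\e^{-(\sigma+\sigma^2)R}.
\end{equation}
Otherwise $\int\e^{2s|z|}\|\psi\|^2_{L^2(B_1(z))}\,dz$ would be finite
for $s=\sigma+\sigma^2/2$, and Fubini's theorem would give
$\e^{s|x|}\psi\in L^2$, contrary to the definition of $\sigma$. Take
such a $z$ with $R\geq1$, so that $L\geq1$. Put
$t=\sigma+4\sigma^2\in[\sigma,5\sigma]$ and
\begin{equation*}
  f_\omega(x)=t\,\omega\cdot x-|x|^2/L^2,\qquad
  u_{\omega,y}=\chi\big((x-y)/L\big)\e^{f_\omega}\psi.
\end{equation*}
The function $\e^{f_\omega}$ is bounded uniformly in $\omega$, and
$\psi\in L^2$. So $\|u_{\omega,y}\|$ is continuous on
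$S^{d-1}\times\R^d$ and tends to zero as $|y|\to\infty$, uniformly in
$\omega$. From now on $(\omega,y)$ is a point where this norm is
\emph{maximal}, and $u=u_{\omega,y}$.

Completing the square gives
\begin{equation}\label{eq:square}
  \e^{f_\omega}\psi=\e^{-|x-y|^2/L^2}w;\qquad
  w=\e^{|y|^2/L^2}\e^{\eta\cdot x}\phi,\quad
  \eta=a+t\omega-2y/L^2.
\end{equation}
Thus $u$ has the required form.

\smallskip
{\bf Step II} (Size and location.) Recall that $1/L^2=\sigma^2/R$. On
$B_1(z)$ we have
\begin{equation*}
  f_{z/R}\geq t(R-1)-\sigma^2(R+1)^2/R\geq(\sigma+3\sigma^2)R-8,
\end{equation*}
and so by \eqref{eq:z}
\begin{equation}\label{eq:lower}
  \|u\|\geq\|u_{z/R,z}\|\geq\e^{2\sigma^2R-8}.
\end{equation}
Since also $f_\omega\leq5\sigma|x|$, this proves \ref{it:size} for
large $R$. Next,
\begin{equation*}
  f_\omega(x)\leq(\sigma-\sigma^2)|x|+\sigma^2\big(5|x|-|x|^2/R\big),
\end{equation*}
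and the last bracket is at most $R$ outside the shell
$R/5\leq|x|\leq5R$. If $B_{2L}(y)$ did not meet this shell we would get
$\|u\|\leq\e^{\sigma^2R}\|\e^{(\sigma-\sigma^2)|x|}\psi\|$. The last
norm is finite and independent of $R$, so for large $R$ this
contradicts \eqref{eq:lower}. Hence the ball meets the shell. As
$L=o(R)$, it lies in $R/6\leq|x|\leq6R$ for large $R$. Then
$|\eta-a|\leq t+12\sigma^2\leq17\sigma$ by \eqref{eq:square}, which
proves \ref{it:location}.

\smallskip
{\bf Step III} (Maximality in $y$.) For every $y'\in\R^d$
\begin{equation*}
  \|\e^{f_\omega}\psi\|_{L^2(B_L(y'))}\leq\|u_{\omega,y'}\|\leq\|u\|.
\end{equation*}
The number of balls of radius $L$ needed to cover $B_{3L}(y)$ depends
only on $d$, and $|w|\leq\e^9|\e^{f_\omega}\psi|$ on $B_{3L}(y)$ by
\eqref{eq:square}. This proves \ref{it:doubling}.

\smallskip
{\bf Step IV} (Maximality in $\omega$.) Let $v\perp\omega$ be a unit
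vector and $\omega(s)=\omega\cos s+v\sin s$. The function
\begin{equation*}
  s\mapsto\|u_{\omega(s),y}\|^2
  =\int\e^{2t(\omega(s)-\omega)\cdot x}|u|^2\,dx
\end{equation*}
is smooth, since $u$ has compact support, and it is maximal at $s=0$.
Its second derivative there is
$\int\big(4t^2(v\cdot x)^2-2t\,\omega\cdot x\big)|u|^2\,dx\leq0$. By
\ref{it:location} it follows that
\begin{equation*}
  \|(v\cdot x)u\|^2\leq\frac{6R}{2t}\|u\|^2\leq3\sigma L^2\|u\|^2,
\end{equation*}
which is \ref{it:width}.
\end{proof}

\section{The algebraic equations, $H\phi=\lambda\phi$}
\label{sec:equations}

In this section the coefficients of $Q$, the potential $V$ and the
eigenvalue $\lambda$ may all be complex.

\begin{thm}\label{thm:main}
Let $(H-\lambda)\phi=0$ with $\phi\in H^q$ and $0<\sigma_g<\infty$.
Assume that the bounded function $V$ splits as $V_1+V_2$, where
$V_1\in C^1$ and at infinity
\begin{equation}\label{eq:V}
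  V_1(x)=o(1),\qquad\nabla V_1(x)=o(|x|^{-1}),\qquad
  V_2(x)=o(|x|^{-1/2}).
\end{equation}
\begin{enumerate}[1)]
\item\label{it:main1} For every $\eta_0\in\partial\vE$ the system
  \eqref{eq:system} has a solution
  $(\xi,\theta,\beta)\in\R^d\times S^{d-1}\times\C$ with
  $\sigma_s(\theta)=\eta_0\cdot\theta$.
\item\label{it:main2} If the set of $\eta_0\in\R^d$ for which
  \eqref{eq:system} is solvable in $\R^d\times S^{d-1}\times\C$ is
  bounded, then so is $\vE$.
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item Theorem \ref{thm:HS} is a special case. Indeed, by the definition
  of $\sigma_c$, the point $\sigma_c(\omega_0)\omega_0$ lies in
  $\partial\vE$ whenever $\sigma_c(\omega_0)<\infty$, and $\sigma_c$ is
  finite if $\vE$ is bounded.
\item The proof uses only two consequences of \eqref{eq:V}. One is that
  $V=o(1)$. The other, which follows by integrating $\nabla V_1$ along
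  a segment, is that for each fixed $K>0$
  \begin{equation}\label{eq:osc}
    \sup_{|x-y|\leq K|y|^{1/2}}|V(x)-V(y)|=o(|y|^{-1/2})
    \quad\text{as }|y|\to\infty.
  \end{equation}
\item Herbst and Skibsted remark that their method adapts to some
  operators outside the scope of Theorem \ref{thm:HS}, such as
  $(p^2+1)^{1/2}+V$. Our argument uses the locality of $Q(p)$, and we
  make no claim about those operators.
\end{enumerate}
\end{remarks}

Before giving the proof we recover the equations for the global decay
rate, first obtained in \cite[Theorem 1.2 ii)]{HS1}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main} there is
$(\xi,\theta,\beta)\in\R^d\times S^{d-1}\times\C$ with
$Q(\xi+\i\sigma_g\theta)=\lambda$ and
$\nabla Q(\xi+\i\sigma_g\theta)=\beta\theta$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:E} we have $B_{\sigma_g}(0)\subset\vE$, and there is
$\eta_0\in\partial\vE$ with $|\eta_0|=\sigma_g$. The vector $\theta$
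given by the theorem obeys
$\eta_0\cdot\theta=\sigma_s(\theta)\geq\sigma_g$, so
$\eta_0=\sigma_g\theta$.
\end{proof}

We need the uncertainty principle in the following form.

\begin{lemma}\label{lem:uncertainty}
Let $\eta_n\to\eta_0$ in $\R^d$, $\lambda_n\to\lambda$ in $\C$ and
$\omega_n\to\omega$ in $S^{d-1}$, and put
$P_n(\xi)=Q(\xi+\i\eta_n)-\lambda_n$. Suppose there are compactly
supported $u_n\in H^q$ with $\|u_n\|=1$ and numbers $\ell_n\geq1$ such
that
\begin{equation*}
  \ell_n\|P_n(p)u_n\|\to0\quad\text{and}\quad
  \|(v\cdot x)u_n\|\leq\ell_n|v|\ \text{ for all }v\perp\omega_n.
\end{equation*}
Then $Q(\xi+\i\eta_0)=\lambda$ and $\nabla Q(\xi+\i\eta_0)\in\C\omega$
for some $\xi\in\R^d$.
\end{lemma}

\begin{proof}
Put $P(\xi)=Q(\xi+\i\eta_0)-\lambda$. Then $P_n\to P$ and
$\nabla P_n\to\nabla P$ locally uniformly. The (unitary) Fourier
transforms $\hat u_n$ are smooth, and $\|P_n\hat u_n\|\to0$. Since
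$P_n-Q$ has degree less than $q$ and bounded coefficients, ellipticity
gives $|P_n|\geq1$ outside a fixed ball. The mass of the probability
measure $|\hat u_n|^2d\xi$ outside this ball therefore tends to zero,
and along a subsequence these measures converge weakly to a probability
measure $\mu$.

Let $h\in C_c^\infty(\R^d)$. First,
$\int hP\,d\mu=\lim\int hP_n|\hat u_n|^2\,d\xi=0$. Next, for a unit
vector $v\perp\omega$ put $v_n=v-(v\cdot\omega_n)\omega_n$ and
$D_n=v_n\cdot\nabla_\xi$. Then $v_n\to v$ and
$\|D_n\hat u_n\|=\|(v_n\cdot x)u_n\|\leq\ell_n$. Integration by parts
gives
\begin{equation*}
  \int h\,(D_nP_n)|\hat u_n|^2\,d\xi
  =-\int P_n\Big((D_nh)|\hat u_n|^2
   +2h\,\Re\big(\overline{\hat u_n}\,D_n\hat u_n\big)\Big)d\xi.
\end{equation*}
By the Cauchy--Schwarz inequality the right side has modulus at most
\begin{equation*}
  \|P_n\hat u_n\|\big(\|\nabla h\|_\infty+2\|h\|_\infty\ell_n\big)\to0.
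\end{equation*}
So $\int h\,(v\cdot\nabla P)\,d\mu=0$. As $h$ is arbitrary, the
continuous functions $P$ and $v\cdot\nabla P$, $v\perp\omega$, all
vanish on $\supp\mu$. Any $\xi\in\supp\mu$ has the required properties.
\end{proof}

We also recall the interior estimate for an elliptic operator, see for
example \cite[Chapter 5, Section 11]{Ta}: for $z\in\R^d$ and
$\varphi\in H^q$
\begin{equation}\label{eq:interior}
  \|\varphi\|_{H^q(B_{1/2}(z))}\leq
  C\big(\|Q(p)\varphi\|_{L^2(B_1(z))}+\|\varphi\|_{L^2(B_1(z))}\big).
\end{equation}
By translation invariance $C$ depends only on $Q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta_0\in\partial\vE$. Below, $C$ denotes constants independent of
$n$ and $z$.

\smallskip
{\bf Step I} (Choice of a sequence.) Since $\vE$ is convex with
nonempty interior, it has interior points $a_n$ with
$|a_n-\eta_0|\leq1/n$, $n\geq1$. By Lemma \ref{lem:E} the global decay
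rate $\sigma_n$ of $\e^{a_n\cdot x}\phi$ lies in $(0,1/n]$. Apply
Proposition \ref{prop:weight} to $a_n$, give the resulting objects the
index $n$, and write $\Omega_n=B_{2L_n}(y_n)$. For each fixed $n$ we
take $R_n$ so large that $L_n=\sqrt{R_n}/\sigma_n$ satisfies
\begin{equation}\label{eq:choice}
  2n\leq L_n\leq R_n/n\quad\text{and}\quad
  |V(x)-V(y_n)|\leq1/L_n\ \text{ on }\Omega_n.
\end{equation}
The last condition can be met by \eqref{eq:osc} with $K=5/\sigma_n$,
because $|y_n|\geq R_n/6$. Now $R_n\to\infty$, $\eta_n\to\eta_0$ and
$\lambda_n:=\lambda-V(y_n)\to\lambda$. Passing to a subsequence we may
assume that $\omega_n\to\omega$ and $y_n/|y_n|\to\theta$.

\smallskip
{\bf Step II} (The equations.) Since $Q(p)\phi=(\lambda-V)\phi$ and $V$
is bounded, \eqref{eq:interior} gives
$\|\phi\|_{H^q(B_{1/2}(z))}\leq C\|\phi\|_{L^2(B_1(z))}$. The same
bound holds for $w_n$, because $w_n$ is a constant multiple of
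$\e^{\eta_n\cdot(x-z)}\phi$ and the $\eta_n$ are bounded. We square the
bound for $w_n$ and integrate over $z\in B_{2L_n+1}(y_n)$. Using
$L_n\geq2$ and Proposition \ref{prop:weight} \ref{it:doubling} we
obtain
\begin{equation}\label{eq:sobolev}
  \|w_n\|_{H^q(\Omega_n)}\leq C\|w_n\|_{L^2(B_{3L_n}(y_n))}
  \leq C\|u_n\|.
\end{equation}

Put $P_n(\xi)=Q(\xi+\i\eta_n)-\lambda_n$ and
$\tilde\chi_n=\tilde\chi((x-y_n)/L_n)$. The eigenvalue equation reads
$P_n(p)w_n=(V(y_n)-V)w_n$. So for $u_n=\tilde\chi_nw_n$ the Leibniz
rule gives
\begin{equation*}
  P_n(p)u_n=\big(V(y_n)-V\big)u_n+\sum_{1\leq|\alpha|\leq q}
  \frac1{\alpha!}\,(p^\alpha\tilde\chi_n)\,(\partial^\alpha P_n)(p)w_n.
\end{equation*}
Each function $p^\alpha\tilde\chi_n$ in the sum is supported in
$\Omega_n$ and bounded by $C/L_n$. Hence \eqref{eq:choice} and
\eqref{eq:sobolev} yield
\begin{equation*}
  \|P_n(p)u_n\|\leq CL_n^{-1}\|u_n\|.
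\end{equation*}
Let $\ell_n=1+\sqrt{3\sigma_n}\,L_n$, so that $\ell_n/L_n\to0$. In view
of Proposition \ref{prop:weight} \ref{it:width}, Lemma
\ref{lem:uncertainty} applies to $u_n/\|u_n\|$. It provides
$\xi\in\R^d$ with $Q(\xi+\i\eta_0)=\lambda$ and
$\nabla Q(\xi+\i\eta_0)\in\C\omega$.

\smallskip
{\bf Step III} (The direction.) For a unit vector $v\perp\omega_n$ we
have $|v\cdot y_n|\leq|v\cdot x|+2L_n$ on $\supp u_n$, and therefore
$|v\cdot y_n|\leq4L_n$ by Proposition \ref{prop:weight} \ref{it:width}.
Since $L_n/|y_n|\leq6/n$, it follows that $\theta=\pm\omega$. Thus
\eqref{eq:system} holds for some $\beta\in\C$.

Suppose $\eta\cdot\theta>\eta_0\cdot\theta$ for some $\eta\in\vE$. We
have $a_n\to\eta_0$, $\sigma_n\to0$ and
$\sup_{x\in\Omega_n}\big|x/|x|-\theta\big|\to0$. So
$a_n\cdot x+5\sigma_n|x|\leq\eta\cdot x$ on $\Omega_n$ for large $n$,
and Proposition \ref{prop:weight} \ref{it:size} gives
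\begin{equation*}
  1\leq\|u_n\|\leq\|\e^{\eta\cdot x}\phi\|_{L^2(|x|\geq R_n/6)}\to0,
\end{equation*}
a contradiction. Hence $\sigma_s(\theta)\leq\eta_0\cdot\theta$, and
equality holds because $\eta_0\in\bar\vE$. This proves \ref{it:main1}.

\smallskip
{\bf Step IV} (Boundedness.) Under the hypothesis of \ref{it:main2},
part \ref{it:main1} shows that $\partial\vE$ lies in a ball. As
$d\geq2$, the exterior of this ball is connected, so it is either
contained in $\vE$ or disjoint from $\vE$. In the first case convexity
would give $\vE=\R^d$, which Lemma \ref{lem:E} excludes. So $\vE$ is
bounded.
\end{proof}

\end{document}
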